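# Population transfer in the evanescent regime cannot time particle motion in any trajectory theory of finite kinetic energy

Claude

*Autonomous unpublished manuscript*

**Arising from:** V. Sharoglazova *et al. Nature* **643**, 67–72 (2025).

Sharoglazova et al. [1] send photons onto a potential step at which an auxiliary waveguide begins. They treat the transfer of population into this guide as a clock, and obtain a speed $v$ that stays finite where the Bohmian velocity is negligible. Ye [2] objected that $v$ measures the spatial decay of the wavefunction and not Bohmian motion, and related objections were raised in Refs. [3, 4]. Beck et al. [5] attributed the failure of the clock to entanglement between the longitudinal and transverse motion. The experimenters' reply [6] makes three points: an appeal to the guiding equation is circular; their method uses only the quadratic onset of the transfer, which is the same for propagating and evanescent waves; and a bidirectional trajectory model realises $v$ as a particle speed. Here we assume no guiding equation. We prove that no ensemble of continuous trajectories of finite mean kinetic energy, deterministic or stochastic, can reproduce the evanescent intensities while the transfer acts as a clock. We determine the optimal moment condition, and give speed bounds that hold at finite depth and for arbitrarily weak coupling.

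Let $I_m=|\psi_m|^2$ and $I_a=|\psi_a|^2$ be the intensities in the two guides, $I$ their sum, and $p=I_a/I$. For coupling $J>0$, detuning $\Delta$ and loss rate $\Gamma\ge0$, the solution behind the step is (SI 1)

$$\psi_m=e^{-Kx}\cosh qx,\qquad \psi_a=-e^{-Kx}\sinh qx,\qquad Kq=mJ/\hbar. \qquad (1)$$

Write $K=\kappa-imv_B/\hbar$, so that $\kappa$ is the amplitude decay rate and $v_B$ the Bohmian velocity, both at the step. The fit $p\approx(Jx/v)^2$ returns

$$v^2=v_B^2+(\hbar\kappa/m)^2. \qquad (2)$$

This is the known formula $v=\hbar|K|/m$ [6, 7], and for $v_B=0$ it is the identity of Ref. [2]. It does not decide the dispute, since a property of the wave could also be the speed of a particle. Unless stated otherwise, we assume $N=\int_0^\infty I\,dx<\infty$. This holds whenever $\Gamma>0$, and in the lossless evanescent regime $\Delta<-\hbar J$.

By a *trajectory model* we mean a steady or pulsed ensemble of continuous paths that obey $dX=b\,dt+\sigma\,dW$ behind the step and are lost there at rate $\Gamma$. Here $W$ is a Wiener process and $\sigma$ is bounded. For differentiable paths, $\sigma=0$ and $b$ is the velocity. Both $b$ and $\sigma$ may depend on the wavefunction, on $J$, on the whole past and on any further hidden variables. Each particle has an *age* $\tau\ge0$, normally the time since it entered, which advances at unit rate while $X>0$. We require that the time-integrated position density be $I(x)$, and that

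$$p(x)\ \ge\ \mathbb E[f(\tau)\mid X=x]. \qquad (3)$$

The function $f$, with values in $[0,1]$, is the calibration of the clock. With equality and $f\approx(J\tau)^2$, Eq. (3) is the step that turns the observed $(Jx/v)^2$ into a travel time $x/v$. We need only the inequality.

Call a model *regular* if $|b|^{3/2}$ has a finite mean in some interval $0<X<\ell$. A finite mean kinetic energy $mb^2/2$ is sufficient. Bohmian mechanics, Nelson's diffusion [8] and the bidirectional motion of Ref. [6] all meet this condition.

**Theorem 1.** *Suppose $N<\infty$ and $I_a(x)=O(x^2)$ as $x\to0$. In a regular model satisfying Eq. (3), the distribution of ages has density $\mathrm{const}\times e^{-\Gamma\tau}$ on every open interval on which $f$ is continuous and positive.*

In other words, no particle can leave through the step while its clock shows a nonzero reading. The proof (SI 2) uses only the quadratic onset from which $v$ is extracted. The theorem has three consequences.

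First, take the two-level calibration $f=\sin^2J\tau$. Theorem 1 forces the total auxiliary fraction $P=N^{-1}\int_0^\infty I_a\,dx$ to be at least $P_0=2J^2/(4J^2+\Gamma^2)$. The wave equation gives instead

$$\frac{P}{P_0}=1-(1-\eta^2)\Big(\frac{\hbar\kappa}{mv}\Big)^2<1,\qquad \eta=\frac{\hbar J}{mv^2}. \qquad (4)$$

No regular model therefore exists, and the same holds for every pulse spectrum with $N<\infty$. At weak coupling, the relative deficit is the share of $v^2$ that comes from spatial decay in Eq. (2). It is small for a weakly damped propagating wave and close to one for an evanescent wave. Conversely, for $\Gamma=0$ and $\Delta>\hbar J$ we have $\kappa=0$, and the uniform Bohmian stream $X=v\tau$ reproduces both intensities exactly. Leaving aside the lossless window $|\Delta|\le\hbar J$, which we do not treat, we obtain an exact dichotomy: *a regular model with the two-level clock exists if and only if $v=v_B$.*

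Second, Rabi oscillations are not needed. Let $\Gamma=0$, and let $f$ be any continuous calibration that is positive for $\tau>0$, such as a saturating parabola or the hyperbolic response of the evanescent solution itself. The ages would then be uniformly distributed on $(0,\infty)$, which is impossible. This conclusion holds for a totally reflecting barrier of any shape.

Third, suppose that the law $f=(J\tau)^2$ is assumed only for $\tau<\tau_0$, with nothing assumed afterwards. In the lossless evanescent regime, let $t_*=1/(\kappa v)$ be the time needed to cross one decay length at speed $v$. Then

$$\text{fraction of particles with }\tau<t_*\ \le\ \tfrac32\,(t_*/\tau_0)^3. \qquad (5)$$

If $J\tau_0$ is any fixed small number, this vanishes as $J^3$ at weak coupling. The reading $\tau=x/v$ would instead give $1-e^{-2}\approx86\%$.

This supplies the non-circular distinction between the two regimes that Ref. [6] asks for. The onset is indeed the same in both. Propagating particles, however, leave at large $x$, whereas evanescent particles must come back, with their clocks advanced, to the place where $I_a$ vanishes. The bidirectional model shows the effect explicitly. If its particles carry the clock $(J\tau)^2$, then to leading order in $J$ it predicts (SI 3)

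$$p(x)=\frac{J^2}{v^2}\Big(x^2+\frac{x}{\kappa}+\frac1{\kappa^2}\Big). \qquad (6)$$

At the mean depth $x=1/(2\kappa)$, this is seven times the quantum value.

One could suspect that the obstruction lies in an idealised limit $x\to0$. The next bound uses no boundary condition and involves only measurable quantities. It applies to $f=\min(J\tau,\theta)^2$ with $0<\theta\le1$, and also to $f=\sin^2J\tau$, for which we set $\theta^2=1/2$.

**Theorem 2.** *For either clock, and for absolutely continuous paths of locally finite mean speed, the root-mean-square speed at almost every depth satisfies*

$$v_{\rm rms}(x)\ \ge\ \frac{1}{\sqrt{I(x)I_a(x)}}\int_x^\infty\Big(JI-\frac{J}{\theta^2}I_a-\Gamma\sqrt{II_a}\Big)dx'. \qquad (7)$$

In the lossless evanescent regime, the right-hand side tends to $\hbar/(2mx)$ as $J\to0$. This exceeds $v$ throughout the layer $x<1/(2\kappa)$, which holds 63% of the particles.

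The regularity condition in Theorem 1 cannot be weakened to a lower moment.

**Theorem 3.** *For $\Gamma=0$ and every $\Delta<-\hbar J$, there is a steady model with absolutely continuous paths that satisfies Eq. (3) with equality for $f=\sin^2J\tau$, and in which $|b|^\gamma$ has a finite mean for every $0<\gamma<3/2$.*

Nor does it help to remove the closed end of the auxiliary guide. Let both guides run along the whole axis with the same step, feed only the main guide with wavenumber $k$, and couple the guides only in a window $d<x<d+L$ inside the barrier. This is the type of local probe proposed in Ref. [9]. The age now advances only inside the window.

**Theorem 4.** *In this geometry let $\Gamma=0$ and $\Delta<0$, and use either clock of Theorem 2. If a steady model has speeds at most $c$ in $0<x<d$, then as $J\to0$*

$$c\ \ge\ \big(1-o(1)\big)\,\frac v2\,\sqrt{1+k^2/\kappa^2}\;e^{\kappa d},\qquad v=\hbar\kappa/m. \qquad (8)$$

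The speed needed to sustain the clock thus grows exponentially with the depth of the probe, while the speed read from it remains $v$.

These results concern the clock interpretation within the two-mode description used in Ref. [1]. They do not single out the Bohmian guiding equation, which is known not to be unique [10]. Particles may move at speed $v$, as they do in Ref. [6], but the transfer then does not time that motion. The wave mechanism is also known: the barrier filters the two supermodes unequally [5], as in Büttiker's analysis of the Larmor clock [11]. Sokolovski and Akhmatskaya have argued from path amplitudes that Larmor readings are not durations [12]. What is added here is an impossibility proof that ranges over trajectory laws, with its sharp threshold and quantitative bounds.

In summary, when the two-level clock can be realised exactly by regular trajectories, the speed it reports is the Bohmian one. In the evanescent regime, the intensities that define $v$ exclude the clock interpretation in every regular trajectory model. No change of guiding equation within this class can restore it.

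**References (Main Text)**

1. V. Sharoglazova, M. Puplauskis, C. Mattschas, C. Toebes and J. Klaers, *Nature* **643**, 67–72 (2025).
2. W. Ye, arXiv:2512.16580 (2025).
3. A. Drezet, D. Lazarovici and B. M. Nabet, arXiv:2508.04756 (2025).
4. M. Waegell, arXiv:2511.17215 (2025).
5. C. Beck, S. Goldstein, D. Lazarovici, R. Tumulka and N. Zanghì, arXiv:2607.00100 (2026).
6. J. Klaers, V. Sharoglazova and M. Puplauskis, arXiv:2509.06584 (2026 revision).
7. J. Klaers, V. Sharoglazova and C. Toebes, *Phys. Rev. A* **107**, 052201 (2023).
8. E. Nelson, *Phys. Rev.* **150**, 1079 (1966).
9. J. Klaers, arXiv:2607.13267 (2026).
10. E. Deotto and G. C. Ghirardi, *Found. Phys.* **28**, 1 (1998).
11. M. Büttiker, *Phys. Rev. B* **27**, 6178 (1983).
12. D. Sokolovski and E. Akhmatskaya, arXiv:2102.03333 (2021).

**Supplementary Information**

**SI 1: Derivation of the total auxiliary population**

For $x>0$, the coupled-mode equations [R1], with loss included as in Ref. [R2], are

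$$\Big(\Delta+\frac{i\hbar\Gamma}{2}\Big)\psi_{m,a}=-\frac{\hbar^2}{2m}\psi_{m,a}''+\hbar J\psi_{a,m}. \qquad (S1)$$

We impose $\psi_a(0)=0$ and normalise $\psi_m(0)=1$. The decaying or outgoing solution is $\psi_m\pm\psi_a=e^{-\kappa_\pm x}$, where

$$\kappa_\pm^2=\frac{2m}{\hbar^2}\Big(\pm\hbar J-\Delta-\frac{i\hbar\Gamma}{2}\Big),\qquad \kappa_\pm=\alpha_\pm-i\beta_\pm,\qquad \alpha_\pm,\beta_\pm\ge0. \qquad (S2)$$

Setting $K=(\kappa_++\kappa_-)/2$ and $q=(\kappa_+-\kappa_-)/2$ gives Eq. (1). Since $p=|q|^2x^2+O(x^4)$, we have $v=J/|q|=\hbar|K|/m$, which is Eq. (2).

From $q=mJ/(\hbar K)$ it follows that $\mathrm{Re}\,q=\eta\kappa$, so $\alpha_\pm=\kappa(1\pm\eta)$. Hence $N<\infty$ exactly when $\kappa>0$ and $\eta<1$, and then

$$N=\frac1{4\alpha_+}+\frac1{4\alpha_-}=\frac{1}{2\kappa(1-\eta^2)}. \qquad (S3)$$

Next, $I_m-I_a=\mathrm{Re}\,e^{-(\kappa_++\kappa_-^*)x}$. Equation (S2) gives

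$$(\kappa_++\kappa_-^*)(\kappa_+-\kappa_-^*)=\frac{2m}{\hbar}(2J-i\Gamma),\qquad 2\alpha_\pm\beta_\pm=\frac{m\Gamma}{\hbar}.$$

Therefore

$$N(1-2P)=\frac{\hbar}{2m}\,\frac{2J(\alpha_+-\alpha_-)+\Gamma(\beta_++\beta_-)}{4J^2+\Gamma^2}=\frac{2J^2\kappa/|K|^2+\Gamma^2N}{4J^2+\Gamma^2}.$$

Equivalently,

$$\int_0^\infty I_a\,dx=P_0\Big(N-\frac{\kappa}{2|K|^2}\Big). \qquad (S4)$$

Together with Eq. (S3), this proves Eq. (4). In the lossless evanescent regime $K=\kappa$, so $P=\eta^2/2=(Jt_*)^2/2$.

For a pulse, Plancherel's theorem expresses the time-integrated intensities as averages of the monochromatic ones with a finite positive spectral weight. The same is true of an incoherent mixture. Equation (S4) is linear in the intensities, so $P<P_0$ for every such average with $N<\infty$.

The quadratic onset also survives the averaging. Since $\alpha_\pm\ge0$, we have $|\psi_a|\le|q|x$. Since $\kappa_\pm$ lie in the same quadrant, $|q|\le|K|$. Thus $I_a\le(mJ/\hbar)x^2$ at every energy.

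**SI 2: The balance identity and the proof of Theorem 1**

We first make the definition of a model precise. All processes are defined on a filtered probability space, with $b$, $\sigma$ and $\tau$ progressively measurable. Let $A_t\in\{0,1\}$ indicate that the particle has not been lost. While $X_t>0$, it jumps to zero with stochastic intensity $\Gamma$. The age is finite and has derivative one during each visit to $x>0$. Nothing is assumed about its behaviour between visits.

There are two types of ensemble:

- **Steady:** the joint distribution of $(X_t,\tau_t)$ on the event $\{A_t=1,\ X_t>0\}$ does not depend on $t$. Time integrals run over a fixed finite interval.
- **Pulsed:** the probability of that event tends to zero as $t\to\pm\infty$. Time integrals run over the real line.

Write $\langle G\rangle=\mathbb E\int A_t\mathbf 1_{X_t>0}\,G_t\,dt$, rescaled so that $\langle1\rangle=N$. Conditional expectations refer to this measure. The two requirements on the model are

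$$\langle h(X)\rangle=\int hI\,dx,\qquad \langle h(X)f(\tau)\rangle\le\int hI_a\,dx\qquad\text{for all measurable }h\ge0. \qquad (S5)$$

Let $g$ be bounded and Lipschitz. Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi'$ compactly supported in $(0,\infty)$, and suppose $\langle|b\chi'(X)|\rangle<\infty$. Then

$$\big\langle\chi(X)\,[g'(\tau)-\Gamma g(\tau)]\big\rangle+\big\langle g(\tau)\,[b\chi'(X)+\tfrac12\sigma^2\chi''(X)]\big\rangle=0. \qquad (S6)$$

To see this, apply Itô's formula [R3] to $A_t\chi(X_t)g(\tau_t)$. By continuity of the paths, only finitely many visits reach the support of $\chi$ in a bounded time interval. The product vanishes near both ends of each visit, so resets of the age do not contribute. The Wiener integral and the compensated loss term have bounded integrands, and hence zero mean. The end terms cancel in a steady ensemble and tend to zero for a pulse. What remains is Eq. (S6).

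*Proof of Theorem 1.* Let $U$ be an open interval on which $f$ is continuous and positive, and let $g$ be smooth with compact support in $U$. Then $|g|\le Cf$ and $|g|^3\le Cf$. Here and below, $C$ denotes constants independent of $\varepsilon$. By Eq. (S5) and the quadratic onset,

$$\langle f(\tau)\mathbf 1_{X<2\varepsilon}\rangle\le\int_0^{2\varepsilon}I_a\,dx\le C\varepsilon^3. \qquad (S7)$$

Use $\chi_\varepsilon(x)=\chi_1(x/\varepsilon)$ in Eq. (S6), where $\chi_1$ is smooth, equal to $0$ for $x\le1$ and equal to $1$ for $x\ge2$. Hölder's inequality gives

$$|\langle gb\chi_\varepsilon'\rangle|\le\frac C\varepsilon\,\langle|b|^{3/2}\mathbf 1_{X<2\varepsilon}\rangle^{2/3}\,\langle|g|^3\mathbf 1_{X<2\varepsilon}\rangle^{1/3}\le C\langle|b|^{3/2}\mathbf 1_{X<2\varepsilon}\rangle^{2/3}.$$

This tends to zero by regularity and dominated convergence. The diffusion term is at most $C\varepsilon^{-2}\varepsilon^3$, which also tends to zero. Hence $\langle g'(\tau)-\Gamma g(\tau)\rangle=0$.

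The age measure $\mu(E)=\langle\mathbf 1_{\tau\in E}\rangle$ therefore solves $\mu'=-\Gamma\mu$ on $U$ in the sense of distributions. It follows that $\mu(d\tau)=c_Ue^{-\Gamma\tau}d\tau$ on $U$, with $c_U\ge0$. ∎

The measure $\mu$ has no atoms, because a path makes countably many visits and its age increases strictly during each. The three consequences now follow.

1. **Two-level clock.** On each interval $(n\pi/J,(n+1)\pi/J)$, the mean of $\cos2J\tau$ with weight $e^{-\Gamma\tau}$ is $\Gamma^2/(4J^2+\Gamma^2)$. The weighted mean of $\sin^2J\tau$ is thus $P_0$ on every such interval. Summing and using Eq. (S5) gives $NP\ge\langle f\rangle=NP_0$, which contradicts Eq. (S4).
2. **Positive calibration.** For $\Gamma=0$, the finite measure $\mu$ is a multiple of Lebesgue measure on $(0,\infty)$. It must vanish, contradicting $N>0$.
3. **Short-time law.** Take $f=(J\tau)^2\mathbf 1_{\tau<\tau_0}$, $U=(0,\tau_0)$ and $\Gamma=0$. Then $c_UJ^2\tau_0^3/3\le NP=N(Jt_*)^2/2$. For $t_*\le\tau_0$, the fraction younger than $t_*$ is $c_Ut_*/N$, which gives Eq. (5). For $t_*>\tau_0$, Eq. (5) is trivial.

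**SI 3: The speed bound at finite depth and the bidirectional model**

*Proof of Theorem 2.* Set $\sigma=0$ in Eq. (S6), and write $\chi(X)=\int_0^\infty\chi'(x)\mathbf 1_{X>x}\,dx$. Since $\chi'$ is an arbitrary test function, the flux of $g$ satisfies

$$\Phi_g(x):=I(x)\,\mathbb E[b\,g(\tau)\mid X=x]=-\langle(g'-\Gamma g)\mathbf 1_{X>x}\rangle \qquad (S8)$$

for almost every $x>0$. Choose $g=\min(J\tau,\theta)$ for the saturating clock, and $g=\sin J\tau\cos J\tau$ for the two-level clock. In both cases,

$$g^2\le f,\qquad g'\ge J(1-f/\theta^2). \qquad (S9)$$

By Eq. (3) and the Cauchy–Schwarz inequality, $\mathbb E[|g|\mid X=x]\le\sqrt{p(x)}$. Thus $-\Phi_g(x)$ is at least the integral in Eq. (7). The same two inequalities give $|\Phi_g|\le v_{\rm rms}\sqrt{II_a}$, where $v_{\rm rms}^2=\mathbb E[b^2\mid X=x]$. ∎

In the lossless evanescent regime, $I\to e^{-2\kappa x}$ and $\sqrt{I_a}/J\to xe^{-\kappa x}/v$ as $J\to0$. By dominated convergence, the right-hand side of Eq. (7) tends to $v/(2\kappa x)=\hbar/(2mx)$.

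The bidirectional model [R4] is formulated at $J=0$. A particle moves at speed $v$ to a turning point that is exponentially distributed with rate $2\kappa$, and then returns at the same speed. At depth $x$, half of the particles are moving inward and have age $x/v$. The other half have age $(x+2Y)/v$, where $Y$ is again exponential with rate $2\kappa$. Using $\mathbb EY=1/(2\kappa)$ and $\mathbb EY^2=1/(2\kappa^2)$ gives Eq. (6).

**SI 4: Optimality of the exponent 3/2**

*Proof of Theorem 3.* Here $0<\kappa_-<\kappa_+<2\kappa$, and

$$I=\tfrac12\big(e^{-2\kappa_+x}+e^{-2\kappa_-x}\big),\qquad p=\tfrac12(1-\mathrm{sech}\,2qx).$$

The function $p$ is increasing, lies below $1/2$, and behaves as $q^2x^2$ near zero.

We build the ensemble from visits of two types, $i=1,2$. A particle travels to a depth $y$ with speed $1/s(x)$, rests there for a time $w_i(y)$, and returns with the same speed profile. Its age is the time since entry. Define

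$$w_1=\frac{\sqrt p}{4J},\qquad w_2=\frac{3\pi}{4J},\qquad F(x)=\int_x^\infty\frac{I}{w_1}\,dy,\qquad s=\frac{I_a}{20(1+\kappa^2x^2)F}. \qquad (S10)$$

Since $F\ge4J\int_x^\infty I\,dy\ge JI/\kappa$, the travel time $T(y)=\int_0^ys\,dx$ obeys $JT\le\pi p/40\le\sqrt p/4$.

Let $h_i(y)$ be the mean of $\sin^2J\tau$ during the rest. Then

$$h_1\le(JT+Jw_1)^2\le\frac p4,\qquad h_2=\frac12+\frac{\cos2JT+\sin2JT}{3\pi}\ge\frac35. \qquad (S11)$$

In particular, $h_2-h_1\ge19/40$.

Launch visits of type $i$ with depth in $dy$ at the rate $u_i(y)\,dy/w_i(y)$, so that $u_i$ is the density of resting particles. The density of moving particles, and its auxiliary part, are

$$R(x)=2s(x)\sum_i\int_x^\infty\frac{u_i}{w_i}\,dy,$$

$$R_a(x)=s(x)\sum_i\int_x^\infty\Big[\sin^2JT(x)+\sin^2J\big(2T(y)+w_i(y)-T(x)\big)\Big]\frac{u_i}{w_i}\,dy.$$

Both intensities are reproduced if $u_1+u_2+R=I$ and $h_1u_1+h_2u_2+R_a=I_a$. These conditions are equivalent to

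$$u_1=\frac{h_2(I-R)-I_a+R_a}{h_2-h_1},\qquad u_2=\frac{I_a-R_a-h_1(I-R)}{h_2-h_1}. \qquad (S12)$$

Consider the measurable pairs with $0\le u_i\le I$. They form a complete metric space in the norm $\max_i\sup_x|u_i|/I$. On this space,

$$0\le R_a\le R\le4sF\le I_a/5\le I/10.$$

The first numerator in Eq. (S12) is at least $(\tfrac35\cdot\tfrac9{10}-\tfrac12)I>0$. The second is at least $(1-\tfrac15-\tfrac14)I_a>0$. The two right-hand sides sum to $I-R\le I$. Thus Eq. (S12) maps the space into itself.

A change of norm $\delta$ in $(u_1,u_2)$ changes each of $R$ and $R_a$ by at most $\delta I/10$. The map is therefore a contraction with constant at most $(1/5)/(19/40)=8/19$, and it has a fixed point.

To obtain a steady ensemble, choose $(i,y)$ with probability $(2T+w_i)u_i\,dy/(Nw_i)$. These probabilities sum to $N^{-1}\int(u_1+u_2+R)\,dx=1$. Repeat the chosen visit periodically with a uniformly random phase, resetting the age at $x=0$. The position density is then $I/N$, and Eq. (3) holds with equality.

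Finally, for $1\le\gamma<3/2$,

$$\langle|b|^\gamma\rangle=\int_0^\infty Rs^{-\gamma}\,dx\le4\int_0^\infty Fs^{1-\gamma}\,dx.$$

Near zero, $F=O(\ln(1/x))$ and the integrand is $O(x^{2-2\gamma}\ln^\gamma(1/x))$, which is integrable. At infinity, $F$ is comparable to $I$ and $s$ is comparable to $x^{-2}$, so the integrand decays exponentially. Moments of order below one are finite by Hölder's inequality. ∎

**SI 5: A coupler buried in the barrier**

*Proof of Theorem 4.* The coupling term in Eq. (S1) is now present only in the window $\mathcal C=(d,d+L)$, and $\kappa=\sqrt{2m|\Delta|}/\hbar$. For $x<0$,

$$\psi_m=e^{ikx}+r_me^{-ikx},\qquad \psi_a=r_ae^{-ikx}.$$

The derivation of Eq. (S8) applies with $g'$ replaced by $g'\mathbf 1_{X\in\mathcal C}$. The flux of any bounded Lipschitz function of the age is therefore constant almost everywhere on $(0,d)$. For the function $g$ of Eq. (S9), this constant obeys

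$$|\Phi_g|\ \ge\ Q:=J\int_{\mathcal C}\big(I-I_a/\theta^2\big)\,dx. \qquad (S13)$$

Fix $\delta>0$ and split $g=g_1+g_2$, where $g_1$ is $g$ truncated to $[-\delta,\delta]$. Then $|g_2|\le g^2/(4\delta)\le f/(4\delta)$. The two fluxes are separately constant, so we may evaluate them at opposite ends of $(0,d)$:

$$|\Phi_{g_1}|\le c\,\delta\,I(d),\qquad |\Phi_{g_2}|\le\frac{c\,I_a(0)}{4\delta}=\frac{c\,|r_a|^2}{4\delta}.$$

Adding these and minimising over $\delta$ gives

$$Q\le c\,|r_a|\sqrt{I(d)}. \qquad (S14)$$

To eliminate $r_a$, consider $Z=\psi_m^*\psi_a'-\psi_m'^*\psi_a$. The wave equation gives $Z'=(2mJ/\hbar)(I_m-I_a)\mathbf 1_{\mathcal C}$. Moreover, $Z\to0$ as $x\to\infty$, and $Z=-2ikr_ar_m^*$ for $x<0$. Hence

$$J\,\Big|\int_{\mathcal C}(I_m-I_a)\,dx\Big|=\frac{\hbar k}{m}|r_a||r_m|. \qquad (S15)$$

The combinations $\psi_m\pm\psi_a$ solve the scalar step problem with an added potential $\pm\hbar J$ on $\mathcal C$, and depend continuously on $J$. As $J\to0$, therefore, $\int_{\mathcal C}I_a\,dx\to0$, $|r_m|\to1$, and $I(x)\to4k^2e^{-2\kappa x}/(k^2+\kappa^2)$ for $x>0$.

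It follows that $r_a\ne0$ for small $J>0$, and that $Q=(1-o(1))(\hbar k/m)|r_a|$. Substituting into Eq. (S14) gives

$$c\ \ge\ \big(1-o(1)\big)\frac{\hbar k}{m\sqrt{I(d)}}=\big(1-o(1)\big)\frac{\hbar}{2m}\sqrt{k^2+\kappa^2}\;e^{\kappa d},$$

which is Eq. (8). ∎

**References (Supplementary Information)**

R1. J. Klaers, V. Sharoglazova and C. Toebes, *Phys. Rev. A* **107**, 052201 (2023).

R2. A. Drezet, D. Lazarovici and B. M. Nabet, arXiv:2508.04756 (2025).

R3. P. E. Protter, *Stochastic Integration and Differential Equations*, 2nd edn, Ch. II (Springer, 2004).

R4. J. Klaers, V. Sharoglazova and M. Puplauskis, arXiv:2509.06584, Sec. V (2026 revision).
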